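\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{covproblem}{Covariogram Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Short Proof of Matheron's Conjecture\\ on the Covariogram of a Planar Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covariogram of a convex body records the volume that the body shares with each of its translates. Matheron conjectured, and Averkov and Bianchi proved, that in the plane this function identifies the body up to translations and point reflections. We give a short, self-contained proof which makes no distinction between smooth and non-smooth, or strictly and non-strictly convex, bodies. For polygons the theorem follows from an identity between two rational functions. For every other body, concavity of the chord lengths arranges the complex zeros of the Fourier transform in analytic branches. The covariogram determines each branch up to conjugation, and Plancherel's theorem then recovers the boundary.

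\medskip
\noindent\emph{2020 Mathematics Subject Classification.} Primary 52A10; Secondary 42B10, 52A22, 60D05

\medskip
\noindent\emph{Key words and phrases.} Autocorrelation, convex body, covariogram, geometric tomography, phase retrieval, zeros of the Fourier transform
\end{abstract}

\section{Introduction}

Let $K$ be a \emph{convex body} in Euclidean space $\E^d$, that is, a compact convex set with interior points. Writing $V_d$ for volume, one defines the \emph{covariogram} of $K$ by
\begin{equation}\label{eq:cov}
 g_K(u):=V_d\bigl(K\cap(K+u)\bigr)=(\mathbf 1_K*\mathbf 1_{-K})(u),\qquad u\in\E^d .
\end{equation}
The notion goes back to Matheron \cite{Mat75}. All translates of $K$ and of $-K$ have the same covariogram, and in \cite{Mat86} Matheron conjectured that in the plane there is no further ambiguity.

\begin{covproblem}
If two convex bodies $K,L\subseteq\E^d$ satisfy $g_K=g_L$, must $L$ be a translate of $K$ or of $-K$?
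\end{covproblem}

The purpose of this paper is to give a simple proof of the planar answer.

\begin{theorem}[Averkov and Bianchi \cite{AB09}]\label{thm:main}
Let $K$ and $L$ be convex bodies in $\E^2$ with $g_K=g_L$. Then $L$ is a translate of $K$ or of $-K$.
\end{theorem}

To know $g_K$ is the same as to know the distribution of the chord lengths of $K$ in each direction, or the law of the difference of two independent uniform random points of $K$, or the modulus of the Fourier transform of $\mathbf 1_K$. We work with the last form. For the others, and for applications, see the survey \cite{Bia23}.

Theorem~\ref{thm:main} was reached in stages. Nagel \cite{Nag93} settled the case of polygons (see also \cite{Bia02}), and Bianchi, Segala and Vol\v{c}i\v{c} \cite{BSV02} that of bodies with continuous positive curvature. Bianchi \cite{Bia05} treated the bodies that fail to be strictly convex or $C^1$, and showed that two bodies with equal covariograms and a common boundary arc agree up to the trivial ambiguities. Averkov and Bianchi \cite{AB09} produced such an arc in the remaining case, by means of the Hessian of $g_K$ and of inscribed parallelograms and hexagons. The complete argument thus occupies two papers, and the absence of a unified proof is pointed out in \cite{AB15}.

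For $d\ge4$ the answer to the problem is negative \cite{Bia05}. For $d=3$ a positive answer was recently given by Liu, Lu, Sun and Yang \cite{LLSY26}. Applied to the cylinders $K\times[0,1]$, their theorem also yields Theorem~\ref{thm:main}. Their proof factorizes entire functions of several variables, builds vector fields from the factors, and analyses the weak limits of these fields in boundary layers.

We use none of these results. Our tools are the argument principle, the implicit function and identity theorems, Plancherel's theorem, and L\'evy's continuity theorem.

For a convex body $K\subseteq\E^2$, let $J_K$ be its projection to the first axis and let
\[
 \varphi_K(x):=\min\{y:(x,y)\in K\},\qquad x\in J_K,
\]
be the convex function describing its lower boundary. The \emph{slope measure} $\nu_K$ is the image of Lebesgue measure on $J_K$ under $\varphi_K'$. If $g_K=g_L$, then it is easy to see that $K$ and $L$ are both polygons or both not, and that they are translates as soon as $\nu_K=\nu_L$; see Lemma~\ref{lem:basic}. Since $g_{-L}=g_L$, Theorem~\ref{thm:main} is therefore a consequence of the next two statements.

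\begin{proposition}\label{prop:polygons}
If $K$ and $L$ are convex polygons with $g_K=g_L$, then $\nu_K=\nu_L$ or $\nu_K=\nu_{-L}$.
\end{proposition}

\begin{proposition}\label{prop:others}
If $K$ and $L$ are planar convex bodies, not polygons, with $g_K=g_L$, then $\nu_K=\nu_L$ or $\nu_K=\nu_{-L}$.
\end{proposition}

Proposition~\ref{prop:polygons} is proved in Section~\ref{sec:polygons}. The main step towards Proposition~\ref{prop:others} is taken in Section~\ref{sec:zeros}. Section~\ref{sec:slopes} supplies a limit formula for $\nu_K$, and Section~\ref{sec:arc} combines the two.

The closest earlier work is Bianchi's paper \cite{Bia16}, which builds on Kobayashi's description \cite{Kob89} of the distant complex zeros of $\widehat{\mathbf 1_K}$. The idea of using the analyticity of branches of zeros to make one choice of reflection serve for all directions is due to Bianchi. In \cite{Bia16} the branches come from an asymptotic expansion, which in the plane requires a $C^8$ boundary of positive curvature. What we add is that in the plane concavity alone produces the branches, and that an $L^2$ limit can replace the expansion.

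Some ingredients have other precedents. Locating zeros of Fourier transforms through sign conditions at equally spaced points is a method of P\'olya \cite{Pol18}; see also Zastavnyi \cite{Zas04}. For centrally symmetric bodies and real arguments, the sign condition of Theorem~\ref{thm:zeros} appears, as a non-strict inequality, in Benguria, Levitin and Parnovski \cite[Section~4]{BLP09}. Estimates \eqref{eq:slow} and \eqref{eq:chord} are variants of the chord estimates that underlie Podkorytov's theorem \cite{Pod91} on the average decay of $\widehat{\mathbf 1_K}$; see also \cite{BHI03}. The exponential sum of Section~\ref{sec:polygons} is the classical formula for the Fourier transform of a polygon, and its use together with linear independence of exponentials is standard; see, for instance, \cite{Eng20}.

The method is confined to the plane, since in higher dimensions the volume of parallel sections need not be concave.

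\section{Preliminaries}\label{sec:prelim}

From now on all bodies lie in $\E^2$, whose scalar product is $\sprod{\cdot}{\cdot}$. We write $\ell_K$ for the length of $J_K$. The function $\varphi_K$ is continuous on $J_K$, and the upper boundary of $K$ is the graph of $x\mapsto-\varphi_{-K}(-x)$. In particular, $\nu_{-K}$ is the distribution of the slopes of the upper boundary. For $p\in\R$ we put
\[
 h_K(p):=\max_{(x,y)\in K}(px-y),\qquad w_K(p):=h_K(p)+h_{-K}(p).
\]
Thus $h_K(p)$ is the value of the support function of $K$ at $(p,-1)$, and $w_K$ is positive and continuous. The right derivative of $h_K$ at $p$ is the largest maximizer of $px-\varphi_K(x)$, which is $\min J_K+\nu_K((-\infty,p])$. Hence $h_K''=\nu_K$ in the sense of distributions.

\begin{lemma}\label{lem:basic}
Let $K$ and $L$ be convex bodies with $g_K=g_L$.
\begin{enumerate}[I.]
\item One has $\ell_K=\ell_L$, $w_K=w_L$ and $\nu_K+\nu_{-K}=\nu_L+\nu_{-L}$. Moreover, $K$ is a polygon if and only if $L$ is.
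\item If $\nu_K=\nu_L$, then $L$ is a translate of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part I:} The support of $g_K$ is $K+(-K)$. This set determines $\ell_K$ and $w_K$, hence also $w_K''=\nu_K+\nu_{-K}$. The last measure has finite support precisely when $K$ is a polygon.

\emph{Part II:} The function $h_K-h_L$ is affine, so after translating $L$ we have $h_K=h_L$. By Part~I, also $h_{-K}=h_{-L}$. The support functions of $K$ and $L$ then agree at all vectors $\pm(p,-1)$, and so everywhere.
\end{proof}

We write the Fourier transform of $\mathbf 1_K$ in the form
\[
 F_K(z,p):=\int_K e^{iz(y-px)}\dd x\dd y .
\]
This is an entire function on $\C^2$, and $F_{-K}(z,p)=\overline{F_K(\bar z,p)}$ for real $p$. By \eqref{eq:cov}, the equality $g_K=g_L$ implies
\begin{equation}\label{eq:modulus}
 F_K(z,p)\,\overline{F_K(\bar z,p)}=F_L(z,p)\,\overline{F_L(\bar z,p)},\qquad z\in\C,\ p\in\R .
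\end{equation}
In particular, $|F_K|=|F_L|$ on $\R^2$.

For real $p$, the number $d_K(x,p):=\varphi_K(x)-px+h_K(p)\ge0$ is the height of the lower boundary above its supporting line of slope $p$. For $z\in\C$ and $r\in\R$ we define
\[
 G_K(z,p):=-z^2e^{izh_K(p)}F_K(z,p),\qquad
 H_K(r,p):=r\int_{J_K}e^{ir\,d_K(x,p)}\dd x .
\]
Along a vertical chord of $K$, the quantity $y-px+h_K(p)$ runs from $d_K(x,p)$ to $w_K(p)-d_{-K}(-x,p)$. Integration in $y$ therefore gives
\begin{equation}\label{eq:split}
 G_K(r,p)=i\Bigl(e^{irw_K(p)}\,\overline{H_{-K}(r,p)}-H_K(r,p)\Bigr),\qquad r,p\in\R .
\end{equation}
Arguments and subscripts that are fixed during a proof are often suppressed.

\section{Exponential sums and polygons}\label{sec:polygons}

Let $K$ be a polygon with vertices $v_j=(x_j,y_j)$, numbered cyclically in counterclockwise order. If the edge $[v_j,v_{j+1}]$ is not vertical, let $p_j$ be its slope. Summing over these edges, we set
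\[
 T_K(\xi,p):=\sum_j\frac{e^{i\sprod{\xi}{v_{j+1}}}-e^{i\sprod{\xi}{v_j}}}{p_j-p},\qquad \xi\in\E^2,
\]
for real $p$ different from all $p_j$. Green's formula gives
\begin{equation}\label{eq:green}
 r^2F_K(r,p)=T_K\bigl(r(-p,1),p\bigr),\qquad r\in\R .
\end{equation}
The point of the following proof is that $\xi$ and $p$, which are coupled in \eqref{eq:green}, may be varied independently.

\begin{proof}[Proof of Proposition~\ref{prop:polygons}]
Expanding the squares, we can write
\[
 |T_K(\xi,p)|^2-|T_L(\xi,p)|^2=\sum_{v\in V}c_v(p)\,e^{i\sprod{\xi}{v}}
\]
with a finite set $V\subseteq\E^2$ and coefficients that do not depend on $\xi$. Discard the finitely many $p$ that are slopes of edges of $K$ or $L$, or for which the numbers $\sprod{(-p,1)}{v}$, $v\in V$, are not distinct. For any other $p$, the sum vanishes on the line $\xi=r(-p,1)$, by \eqref{eq:modulus} and \eqref{eq:green}. Exponentials with distinct frequencies are linearly independent, so all $c_v(p)$ vanish. Thus $|T_K(\xi,p)|=|T_L(\xi,p)|$ for \emph{every} $\xi\in\E^2$.

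Take $\xi=(\tau,0)$, divide by $\tau$, and let $\tau\to0^+$. We obtain $|R_K(p)|=|R_L(p)|$, where
\[
 R_K(p):=\sum_j\frac{x_{j+1}-x_j}{p_j-p}=\int_\R\frac{\mathrm d(\nu_K-\nu_{-K})(q)}{q-p}.
\]
Since $R_K$ and $R_L$ are real rational functions, $R_K=R_L$ or $R_K=-R_L=R_{-L}$. Replacing $L$ by $-L$ if necessary, we assume the former. Comparison of residues yields $\nu_K-\nu_{-K}=\nu_L-\nu_{-L}$, and Lemma~\ref{lem:basic} (Part~I) gives $\nu_K=\nu_L$.
\end{proof}

\section{Concave chord lengths and zeros of the Fourier transform}\label{sec:zeros}

For an integer $k\ge1$ we put $r_k=r_k(p):=2\pi k/w_K(p)$.

\begin{theorem}\label{thm:zeros}
Let $K$ be a convex body that is not a polygon, let $k\ge1$, and let $p\in\R$.
\begin{enumerate}[I.]
\item One has $\re G_K(z,p)>0$ on the line $\re z=r_k$.
\item In the strip $r_k<\re z<r_{k+1}$ the function $G_K(\cdot,p)$ has exactly one zero $\zeta_k(K,p)$. This zero is simple, and it is a real analytic function of $p\in\R$.
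\item Suppose that $\zeta_k(K,p)$ is not real, and let $A$ be the increment of $\arg G_K(r,p)$ as $r$ runs through $[r_k,r_{k+1}]$. Then $|A-2\pi|<\pi$ if $\im\zeta_k(K,p)>0$, and $|A|<\pi$ if $\im\zeta_k(K,p)<0$.
\item If $g_L=g_K$, then $\zeta_k(K,\cdot)$ coincides on all of $\R$ with $\zeta_k(L,\cdot)$ or with $\zeta_k(-L,\cdot)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\le t\le w$, let $f(t)$ be the length of the interval $\{x:(x,\,px-h_K(p)+t)\in K\}$. Then
\[
 G(z)=-z^2\int_0^w f(t)e^{izt}\dd t .
\]
The right endpoint of the interval is a concave function of $t$, and the left endpoint a convex one. So $f$ is concave and continuous on $[0,w]$ and positive on $(0,w)$, and wherever $f$ is affine both endpoints are affine. As $K$ is not a polygon, the nonpositive measure $\mathrm df'$ on $(0,w)$ is not concentrated on a finite set.

\emph{Part I:} Let $z=r_k+is$ with $s\in\R$, and put
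\[
 \psi(t):=e^{-st}\cos(r_kt)-\Bigl(1-\frac tw\Bigr)-\frac tw\,e^{-sw}.
\]
Then $\psi''(t)=\re(-z^2e^{izt})$ and $\psi(0)=\psi(w)=0$. Convexity of $t\mapsto e^{-st}$ gives
\[
 \psi(t)\le e^{-st}\bigl(\cos(r_kt)-1\bigr),\qquad 0\le t\le w .
\]
Hence $\psi<0$ on $[0,w]$ outside a finite set, and $\psi'(0)\le0\le\psi'(w)$. Two integrations by parts yield
\[
 \re G(z)=\int_0^w f\psi''\dd t=f(w)\psi'(w)-f(0)\psi'(0)+\int_{(0,w)}\psi\dd f' .
\]
The boundary term $f'\psi$ is absent because $f(2t)-f(t)\le tf'(t)\le f(t)-f(0)$ forces $tf'(t)\to0$ as $t\to0$, and similarly at $w$. The first two summands on the right are nonnegative, and the third is positive.

\emph{Part II:} For real $s\neq0$ we have $G(is)>0$. The probability measure on $[0,w]$ proportional to $f(t)e^{-st}\dd t$ concentrates at $0$ as $s\to+\infty$, and at $w$ as $s\to-\infty$. Consequently, uniformly for $r\in[r_k,r_{k+1}]$,
\[
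 \lim_{s\to+\infty}\frac{G(r+is)}{G(is)}=1,\qquad
 \lim_{s\to-\infty}\frac{G(r+is)}{G(is)}=e^{irw}.
\]
Traverse the boundary of the rectangle $r_k\le\re z\le r_{k+1}$, $|\im z|\le S$ counterclockwise, with $S$ large. On the two vertical sides and the top we have $\re G>0$, so along these three sides together $\arg G$ changes by less than $\pi$. Along the bottom it increases by $2\pi+o(1)$ as $S\to\infty$. By the argument principle the rectangle contains exactly one zero, counted with multiplicity.

In the strip, $G_K$ and the entire function $F_K$ have the same zeros. The implicit function theorem continues the simple zero $\zeta_k(K,p)$ analytically to nearby values of $p$. Since $r_k$ and $r_{k+1}$ are continuous in $p$, the continuation stays in the corresponding strip, and so it equals $\zeta_k(K,\cdot)$.

\emph{Part III:} Apply the argument principle to the upper half of the same rectangle. Its bottom side contributes $A$, and the other three sides together contribute less than $\pi$ in absolute value.

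\emph{Part IV:} By Lemma~\ref{lem:basic}, the bodies $L$ and $-L$ are not polygons and have the same strips as $K$. Equation \eqref{eq:modulus} reads $F_KF_{-K}=F_LF_{-L}$, so
\[
 \bigl(\zeta_k(K,p)-\zeta_k(L,p)\bigr)\bigl(\zeta_k(K,p)-\zeta_k(-L,p)\bigr)=0,\qquad p\in\R .
\]
Both factors are real analytic on $\R$, hence one of them vanishes identically.
\end{proof}

\section{Oscillatory integrals and the slope measure}\label{sec:slopes}

The next theorem says that $H_K$ varies slowly in $r$, and that its modulus along large curves detects $\nu_K$.

\begin{theorem}\label{thm:slopes}
Let $K$ be any convex body.
\begin{enumerate}[I.]
\item For all real $r,r',p$ one has $|H_K(r,p)-H_K(r',p)|\le\ell_K|r-r'|$.
\item Let $\rho>0$ and $\chi\ge0$ be continuous functions on $\R$, with $\supp\chi$ compact. Then
\[
 \lim_{\lambda\to\infty}\frac1\lambda\int_\R\chi(p)\,\bigl|H_K(\lambda\rho(p),p)\bigr|^2\dd p=2\pi\int_\R\chi\rho\dd\nu_K .
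\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part I:} For $t\ge0$ let $m(t,p)$ be the length of the interval $\{x\in J:d(x,p)\le t\}$. Since $d(\cdot,p)$ is convex, $m(\cdot,p)$ is concave. It is also nondecreasing, continuous, and equal to $\ell$ for large $t$. With the nonnegative measure $\mu:=-m''$ on $(0,\infty)$ we therefore have
\[
 m(t,p)=m(0,p)+\int\min\{t,s\}\dd\mu(s).
\]
As $m(\cdot,p)$ is the distribution function of $d(\cdot,p)$, it follows that
\[
 H(r,p)=r\,m(0,p)-i\int(e^{irs}-1)\dd\mu(s).
\]
If $\Delta>0$ and $|r-r'|\le\Delta$, then $|e^{irs}-e^{ir's}|\le\Delta\min\{2/\Delta,s\}$. Hence
\begin{equation}\label{eq:slow}
 |H(r,p)-H(r',p)|\le\Delta\,m(2/\Delta,p),
\end{equation}
and Part~I follows from $m\le\ell$.

\emph{Part II:} We begin with constant $\rho$. Let $\gamma_r:=e^{ir\varphi}$ on $J$ and $\gamma_r:=0$ elsewhere. Then $|H(r,p)|=\bigl|r\int\gamma_r(x)e^{-irpx}\dd x\bigr|$, and Plancherel's theorem gives, for $r\ne0$ and $\tau\in\R$,
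\begin{equation}\label{eq:plancherel}
 \frac1{|r|}\int_\R|H(r,p)|^2e^{i\tau p}\dd p=2\pi\int_\R\gamma_r(x+\tau/r)\,\overline{\gamma_r(x)}\dd x .
\end{equation}
As $r\to+\infty$, dominated convergence shows that the right-hand side tends to
\[
 2\pi\int_Je^{i\tau\varphi'(x)}\dd x=2\pi\int_\R e^{i\tau p}\dd\nu(p).
\]
By L\'evy's continuity theorem, pointwise convergence of Fourier transforms of finite measures to that of a finite measure implies weak convergence. Thus
\begin{equation}\label{eq:weak}
 r^{-1}|H(r,p)|^2\dd p\longrightarrow2\pi\nu\quad\text{weakly as }r\to+\infty .
\end{equation}

Next we bound $m$. For $t>0$, the formula $e^{-|a|}=\frac1\pi\int_\R e^{i\tau a}(1+\tau^2)^{-1}\dd\tau$ gives
\[
 m(t,p)\le e\int_Je^{-d(x,p)/t}\dd x=\frac e\pi\int_\R\frac t\tau\,H(\tau/t,p)\,\frac{\mathrm d\tau}{1+\tau^2}.
\]
By \eqref{eq:plancherel} with $\tau=0$, the norm of $H(r,\cdot)$ in $L^2(\R)$ is $(2\pi\ell|r|)^{1/2}$. Minkowski's integral inequality now yields
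\begin{equation}\label{eq:chord}
 \|m(t,\cdot)\|_{L^2(\R)}\le\frac e\pi\,(2\pi\ell t)^{1/2}\int_\R\frac{\mathrm d\tau}{|\tau|^{1/2}(1+\tau^2)}=:C\,t^{1/2}.
\end{equation}

Finally, let $\|\cdot\|$ be the norm of $L^2(\chi(p)\dd p)$, and fix $\delta>0$. Choose a positive step function $\tilde\rho$ with $|\tilde\rho-\rho|\le\delta$ on $\supp\chi$, whose finitely many jumps avoid the atoms of $\nu$. Applying \eqref{eq:weak} on each step, we get
\[
 \lim_{\lambda\to\infty}\lambda^{-1}\bigl\|H(\lambda\tilde\rho(p),p)\bigr\|^2=2\pi\int\chi\tilde\rho\dd\nu .
\]
On the other hand, \eqref{eq:slow} with $\Delta=\lambda\delta$ and \eqref{eq:chord} show that, for every $\lambda>0$,
\[
 \lambda^{-1/2}\bigl\|H(\lambda\rho(p),p)-H(\lambda\tilde\rho(p),p)\bigr\|\le C\,(2\delta\max\chi)^{1/2}.
\]
The assertion follows from the triangle inequality on letting $\lambda\to\infty$ and then $\delta\to0$.
\end{proof}

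\section{Determination of the lower boundary}\label{sec:arc}

It remains to connect the zeros of Section~\ref{sec:zeros} with the integrals of Section~\ref{sec:slopes}.

\begin{proposition}\label{prop:link}
Let $K$ and $L$ be convex bodies, not polygons, with $g_K=g_L$. If $\zeta_k(K,p)=\zeta_k(L,p)$ for some $k\ge1$ and $p\in\R$, then
\[
 \Bigl|\,|H_K(r_k,p)|-|H_L(r_k,p)|\,\Bigr|\le\frac{16\pi\ell_K}{w_K(p)} .
\]
\end{proposition}

The idea is as follows. As $r$ runs through $[r_k,r_{k+1}]$, the point $G_K(r,p)$ goes approximately once around a circle. The radius comes from the upper boundary of $K$ and the centre from the lower one. The extreme values of $|G_K|$ reveal the radius and the distance from the centre to the origin, but not which is which. That is decided by whether the circle winds around the origin, and hence by the sign of $\im\zeta_k$.

\begin{proof}[Proof of Proposition~\ref{prop:link}]
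Put $a:=\overline{H_{-K}(r_k,p)}$, $b:=H_K(r_k,p)$ and $\varepsilon:=4\pi\ell/w$. Since $r_{k+1}-r_k=2\pi/w$, formula \eqref{eq:split} and Theorem~\ref{thm:slopes} (Part~I) give
\begin{equation}\label{eq:circle}
 \bigl|G_K(r,p)-i(ae^{irw}-b)\bigr|\le\varepsilon,\qquad r_k\le r\le r_{k+1}.
\end{equation}
Let $M$ and $N$ be the maximum and the minimum of $|G_K(r,p)|$ on this interval, and set $\beta:=|a|-|b|$. Then
\[
 \bigl|M-(|a|+|b|)\bigr|\le\varepsilon,\qquad \bigl|N-|\beta|\bigr|\le\varepsilon .
\]
With $\sigma:=\sign\im\zeta_k(K,p)\in\{-1,0,1\}$, we claim that
\begin{equation}\label{eq:sign}
 |\sigma N-\beta|\le3\varepsilon .
\end{equation}

If $|\beta|\le\varepsilon$, then $N\le2\varepsilon$ and the claim is clear. If $\beta>\varepsilon$, then \eqref{eq:circle} shows that $G_K(r,p)=iae^{irw}(1+\theta(r))$ with $|\theta(r)|<1$. So $G_K$ has no zero on $[r_k,r_{k+1}]$, and the increment $A$ of its argument satisfies $|A-2\pi|<\pi$. By Theorem~\ref{thm:zeros} (Part~III), $\sigma=1$. If $\beta<-\varepsilon$, then likewise $G_K(r,p)=-ib(1+\theta(r))$ with $|\theta(r)|<1$, so that $|A|<\pi$ and $\sigma=-1$. In both cases $|\sigma N-\beta|\le\varepsilon$, and \eqref{eq:sign} is proved.

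Since $2|b|=(|a|+|b|)-\beta$, we arrive at
\[
 \bigl|\,2|H_K(r_k,p)|-(M-\sigma N)\bigr|\le4\varepsilon .
\]
The numbers $r_k$, $\varepsilon$, $M$ and $N$ are the same for $K$ and $L$, by Lemma~\ref{lem:basic} and \eqref{eq:modulus}. By hypothesis, so is $\sigma$. Hence $|H_K(r_k,p)|$ and $|H_L(r_k,p)|$ differ by at most $4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:others}]
In Theorem~\ref{thm:zeros} (Part~IV), one of the two alternatives occurs for infinitely many $k$. Replacing $L$ by $-L$ if necessary, we may assume that $\zeta_k(K,\cdot)=\zeta_k(L,\cdot)$ on $\R$ for infinitely many $k$.

Let $\chi\ge0$ be continuous with compact support. Put $\rho:=1/w_K=1/w_L$ and $\lambda:=2\pi k$, so that $r_k(p)=\lambda\rho(p)$. By Proposition~\ref{prop:link}, for these $k$ the norms of
\[
 \lambda^{-1/2}H_K(\lambda\rho(p),p)\qquad\text{and}\qquad\lambda^{-1/2}H_L(\lambda\rho(p),p)
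\]
in $L^2(\chi(p)\dd p)$ differ by $O(\lambda^{-1/2})$. Letting $k\to\infty$ and using Theorem~\ref{thm:slopes} (Part~II), we obtain
\[
 \int\chi\rho\dd\nu_K=\int\chi\rho\dd\nu_L .
\]
As $\rho$ is positive and continuous and $\chi$ is arbitrary, $\nu_K=\nu_L$. This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\small
\begin{thebibliography}{LLSY26}

\bibitem[AB09]{AB09}
G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. \textbf{11} (2009), 1187--1202.

\bibitem[AB15]{AB15}
G.~Averkov and G.~Bianchi, \emph{Covariograms generated by valuations}, Int. Math. Res. Not. IMRN (2015), 9277--9329.

\bibitem[BLP09]{BLP09}
R.~Benguria, M.~Levitin, and L.~Parnovski, \emph{Fourier transform, null variety, and Laplacian's eigenvalues}, J. Funct. Anal. \textbf{257} (2009), 2088--2123.

\bibitem[Bia02]{Bia02}
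G.~Bianchi, \emph{Determining convex polygons from their covariograms}, Adv. in Appl. Probab. \textbf{34} (2002), 261--266.

\bibitem[Bia05]{Bia05}
G.~Bianchi, \emph{Matheron's conjecture for the covariogram problem}, J. London Math. Soc. (2) \textbf{71} (2005), 203--220.

\bibitem[Bia16]{Bia16}
G.~Bianchi, \emph{The covariogram and Fourier--Laplace transform in $\C^n$}, Proc. London Math. Soc. (3) \textbf{113} (2016), 1--23.

\bibitem[Bia23]{Bia23}
G.~Bianchi, \emph{The covariogram problem}, in: Harmonic Analysis and Convexity, De Gruyter, Berlin, 2023, pp.~37--82.

\bibitem[BSV02]{BSV02}
G.~Bianchi, F.~Segala, and A.~Vol\v{c}i\v{c}, \emph{The solution of the covariogram problem for plane $C^2_+$ convex bodies}, J. Differential Geom. \textbf{60} (2002), 177--198.

\bibitem[BHI03]{BHI03}
L.~Brandolini, S.~Hofmann, and A.~Iosevich, \emph{Sharp rate of average decay of the Fourier transform of a bounded set}, Geom. Funct. Anal. \textbf{13} (2003), 671--680.

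\bibitem[Eng20]{Eng20}
K.~Engel, \emph{An identity theorem for the Fourier transform of polytopes on rationally parameterisable hypersurfaces}, arXiv:2008.00935.

\bibitem[Kob89]{Kob89}
T.~Kobayashi, \emph{Asymptotic behaviour of the null variety for a convex domain in a non-positively curved space form}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{36} (1989), 389--478.

\bibitem[LLSY26]{LLSY26}
Y.~Liu, X.~Lu, Q.~Sun, and K.~Yang, \emph{A solution to the covariogram problem in $\R^3$}, arXiv:2612.06120.

\bibitem[Mat75]{Mat75}
G.~Matheron, \emph{Random Sets and Integral Geometry}, Wiley, New York, 1975.

\bibitem[Mat86]{Mat86}
G.~Matheron, \emph{Le covariogramme g\'eom\'etrique des compacts convexes de $\R^2$}, Technical Report N-2/86/G, Centre de G\'eostatistique, \'Ecole Nationale Sup\'erieure des Mines de Paris, 1986.

\bibitem[Nag93]{Nag93}
W.~Nagel, \emph{Orientation-dependent chord length distributions characterize convex polygons}, J. Appl. Probab. \textbf{30} (1993), 730--736.

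\bibitem[Pod91]{Pod91}
A.~N. Podkorytov, \emph{The asymptotic of a Fourier transform on a convex curve}, Vestnik Leningrad Univ. Math. \textbf{24} (1991), 57--65.

\bibitem[P\'ol18]{Pol18}
G.~P\'olya, \emph{\"Uber die Nullstellen gewisser ganzer Funktionen}, Math. Z. \textbf{2} (1918), 352--383.

\bibitem[Zas04]{Zas04}
V.~P. Zastavnyi, \emph{A theorem on the zeros of entire functions and its application}, Math. Notes \textbf{75} (2004), 175--189.

\end{thebibliography}

\end{document}
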